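\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\abs}[1]{|#1|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\i}{\mathbf{i}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof for the Robust Continuous Sparse Fourier Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{titlepage}
\maketitle
\begin{abstract}
Price and Song showed that a sum of $k$ complex exponentials with
$\eta$-separated real frequencies can be recovered from noisy samples in
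time nearly linear in $k$. Both the individual tones and the whole signal
are recovered with mean squared error proportional to the power of the
noise plus $\delta$ times the power of the signal.

We give a short, self-contained proof of this result. We first find a
separated list of candidate frequencies. The large sieve inequality then
lets us move the signal onto this list, so what remains is to estimate a
sparse vector with finitely many known positions. One hashing lemma handles
both steps. The proof also gives slightly more than the original: a
duration of $O(\log(1/\delta)/\eta)$ suffices, independent of $k$, and the
factor $\log(k/\delta)$ in the sample complexity becomes $\log(1/\delta)$.
\end{abstract}
\thispagestyle{empty}
\end{titlepage}

\section{Introduction}

When a signal is made of only a few frequencies, its Fourier transform can
be computed without reading most of it~\cite{GMS05,HIKP12}. For a physical
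signal the frequencies need not lie on any grid, and rounding them to a grid
destroys the sparsity. Price and Song~\cite{PS15} gave an algorithm that
works with real frequencies directly and tolerates arbitrary noise. Its
analysis is long. Here we give a simpler algorithm whose analysis takes five
short lemmas.

In this problem we may evaluate
\[
x(t)=x^*(t)+g(t), \qquad x^*(t)=\sum_{i=1}^k v_i e^{2\pi\i f_i t},
\]
at times of our choice in $[0,T]$. The pairs $(v_i,f_i)$ are called
\emph{tones}. The frequencies lie in $[-F,F]$ and are pairwise at least
$\eta$ apart. The noise $g$ is any square-integrable function, fixed before
the algorithm makes its random choices. For a parameter $0<\delta<1$, errors
are measured against
\[
\N^2 := \frac1T\int_0^T \abs{g(t)}^2\d t+\delta\sum_{i=1}^k\abs{v_i}^2 .
\]

\paragraph{Thought experiment: a list with wrong entries.}
Suppose we were handed a well-separated list of $O(k)$ frequencies that
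contains every $f_i$. Then $x^*$ would be a $k$-sparse vector indexed by the
list. We could estimate every coordinate and keep the $k$ largest. The wrong
entries would need no special treatment, because they are just coordinates
whose value is zero. Our proof shows that an approximate list is as good as
an exact one, and that such a list is easy to find.

\medskip
We prove the following two theorems.\footnote{The symbol $\lesssim$ hides a
universal constant factor. In asymptotic bounds, $\log z$ stands for
$\log_2\max(z,2)$. Arithmetic, elementary functions and uniform random reals
have unit cost. The case $\delta\ge1$ is trivial: by Lemma~\ref{lem:sieve},
one can output zero.}

\begin{theorem}[Tone estimation]\label{thm:tone}
There is a universal constant $C$ such that the following holds for every
constant $c>0$ and every duration $T\ge C\log(1/\delta)/\eta$. Using
\[
O(k\log(FT)\log(1/\delta)\log k)\text{ samples}
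\quad\text{and}\quad
O(k\log(FT)\log(FT/\delta)\log k)\text{ time},
\]
one can compute $k$ tones $(v_i',f_i')$ that, with probability at least
$1-(2k)^{-c}$, can be indexed to satisfy both
\begin{equation}\label{eq:each}
\abs{f_i'-f_i}\lesssim\frac{\N}{T\abs{v_i}}
\quad\text{and}\quad
\abs{v_i'-v_i}\lesssim\N
\qquad\text{whenever }\abs{v_i}>C\N,
\end{equation}
and
\begin{equation}\label{eq:total}
\sum_{i=1}^k\frac1T\int_0^T
\abs{v_i'e^{2\pi\i f_i't}-v_ie^{2\pi\i f_it}}^2\d t\lesssim\N^2 .
\end{equation}
\end{theorem}

\begin{theorem}[Signal estimation]\label{thm:signal}
With the same duration, algorithm and success probability, the signal
$x'(t)=\sum_{i=1}^k v_i'e^{2\pi\i f_i't}$ also satisfies
\begin{equation}\label{eq:signal}
\frac1T\int_0^T\abs{x'(t)-x(t)}^2\d t\lesssim\N^2 .
\end{equation}
\end{theorem}

\paragraph{Guarantees and parameters.}
These statements imply Theorems 1.1 and 1.2 of~\cite{PS15}. The three error
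bounds and the running time are the same. The sample bound there has
$\log(k/\delta)$ where ours has $\log(1/\delta)$. The durations there are of
order $\log(k/\delta)/\eta$ for the tones and $(\log(1/\delta)+\log^2k)/\eta$
for the signal. Our sample times are nonadaptive. We have not optimized any
constants.

\subsection{Comparison to the Original Proof}

We keep the outer plan of~\cite{PS15}, which comes from~\cite{HIKP12}: hash
the frequencies into $O(k)$ bins, locate one frequency per bin, and repeat
$O(\log k)$ times. The Gaussian-times-sinc filter, the random dilation and
shift, and the search with about $\log(FT)$ branches per round are also
taken from those papers. So is the observation of~\cite{PS15} that one
should bound the total noise over all bins. The savings are in four places.

\begin{itemize}
\item The original search counts votes for regions of a wrapped interval,
and its last round has its own parameters and a median. We maximize one
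correlation per round and finish with one phase measurement.

\item The original merges frequencies and magnitudes together. It then runs
the whole algorithm again to remove spurious tones, and needs a further
argument to cut the list down to $k$. We merge only real numbers, and
spurious frequencies need no argument of their own.

\item The original derives~\eqref{eq:signal} from~\eqref{eq:total} by
bounding each cross term with integrals of sinc functions. We use the large
sieve, which takes three lines to prove.

\item The original needs a filter that is accurate pointwise. We need
accuracy only in mean square, which follows from Parseval's identity. This
is also what removes $k$ from $\log(k/\delta)$.
\end{itemize}

\subsection{Previous Work on Related Problems}

Jin, Liu and Song~\cite{JLS23} extend the algorithm of~\cite{PS15} to any
constant dimension, keeping its voting and merging structure. In one
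dimension they obtain~\eqref{eq:signal} with duration
$O(\log(k/\delta)/\eta)$, so the removal of the $\log^2k$ term is due to
them.\footnote{The introduction of~\cite{CKPS16} informally quotes the
frequency result of~\cite{PS15} with $\log(1/\delta)$. The theorems
of~\cite{PS15,JLS23} have $\log(k/\delta)$. The difference matters only when
$1/\delta$ is subpolynomial in $k$.} Kalavasis, Kothari, Li and
Zampetakis~\cite{KKLZ26} adapt the analysis of~\cite{PS15} to noise that is
bounded at the sampled points.

Finding frequencies first and coefficients afterwards is an established
strategy. Chen, Kane, Price and Song~\cite{CKPS16} use it for signals with no
frequency gap. They view each bin as a filtered signal, merge $O(\log k)$
stages into a list of $O(k)$ frequencies, and then run a regression. Our
thinning of a sorted list is a variant of the merging steps
of~\cite{PS15,CKPS16}. Gao, Song, Sun, Weinstein and Zhang~\cite{GSSWZ22}
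treat the second step as a set query problem~\cite{Pri11}. These regressions
take time superlinear in $k$. Cai, Chen, Shao and Wang~\cite{CCSW26} reach
nearly linear time with no frequency gap, but their reconstruction is
expressed in a Haar--Fourier basis and is not a list of $k$ tones.

Our other ingredients are classical. Lemma~\ref{lem:sieve} is a form of
Ingham's inequality~\cite{Ing36}, or the large sieve~\cite{Mon78}, which
Moitra~\cite{Moi15} applied to superresolution. Maximizing a correlation is
the standard way to estimate a single frequency~\cite{RB74}, and taking a
median over hashings is the estimator of~\cite{CCF02}. We prove everything
we use, apart from textbook facts about Fourier series and probability.

\section{Algorithm Overview}

The basic tool is a random bank of $O(k)$ filters, called \emph{bins}. Each
tone is usually alone in its bin, and the errors in the bins of these lone
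tones have total expected energy $O(\N^2)$. We can therefore give each tone
a fixed \emph{error budget} $w_i$, with $\sum_i w_i^2\lesssim\N^2$, such that
a random hashing usually shows us tone $i$ with error at most $w_i$. Tones
with $\abs{v_i}\lesssim w_i$ have total energy $O(\N^2)$ and may be ignored.
We call the others \emph{heavy}.

\paragraph{One-sparse recovery.}
If a bin holds one heavy tone with frequency $f$, its phase advances by about
$2\pi fs$ over a time lag $s$. We measure this advance at random lags and
choose, from a small grid, the frequency that fits best. Longer lags and
finer grids bring the error down to $1/T$. One more measurement, at lag
$T/4$, brings it down to $O(w_i/(T\abs{v_i}))$.

\paragraph{$k$-sparse recovery.}
We pool the frequencies found by $O(\log k)$ hashings, sort them, and keep
only points in the middle of a dense run. Near a heavy frequency few reports
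are inaccurate, so such a point has accurate reports on both sides and is
itself accurate. This gives a separated list $\Theta$ of size $O(k)$.

\paragraph{Getting the error bounds.}
We now rewrite the signal, moving each heavy tone to its approximation in
$\Theta$ and counting everything else as noise. The new noise is still
$O(\N)$, and the new signal has its frequencies \emph{exactly} in $\Theta$.
We are now in the thought experiment, and the same hashing estimates the
coefficients.

\section{Proof outline}

We state the five lemmas and deduce the theorems from them. The lemmas are
proved in the appendices.

\paragraph{Notation.}
Rescale time so that $T=1$. This replaces $F$ by $FT$ and $\eta$ by $\eta T$.
Put
\[
L=\lceil\ln(1/\delta)\rceil,\qquad r=\eta/1000,\qquad J=[1/4,3/4],\qquad
e_f(t)=e^{2\pi\i ft}.
\]
We take $C$ large enough that $\eta\ge10^6L$, and we enlarge $F$ if necessary
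so that $F\ge4$. Since $(k-1)\eta\le2F$, we have $k\le F$. We write
$\norm{\cdot}$ for the norm of $L^2[0,1]$, $\norm{\cdot}_J$ for that of
$L^2(J)$, and $\norm{\cdot}_2$ for the Euclidean norm of a vector. Also
$\sinc u=\sin(\pi u)/(\pi u)$. A set is \emph{$d$-separated} if its points
are pairwise at least $d$ apart. The number of repetitions is
$R=\Theta(\log k)$, a multiple of $4$.

\paragraph{Key Lemmas.}
The first lemma says that errors at separated frequencies add up in squares.

\begin{lemma}[Large sieve]\label{lem:sieve}
If $\theta_1,\dots,\theta_m$ are $1$-separated, then
$\norm{\sum_i a_ie_{\theta_i}}\le2\norm{a}_2$ for all $a\in\C^m$. If they are
$3$-separated and $\abs{\theta_i'-\theta_i}\le1$ for all $i$, then
\[
\Big\|\sum_i a_i(e_{\theta_i'}-e_{\theta_i})\Big\|
\le4\pi\Big(\sum_i\abs{a_i}^2\abs{\theta_i'-\theta_i}^2\Big)^{1/2}.
\]
\end{lemma}

The next lemma provides the error budgets. It holds for any way of splitting
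$x$ into tones and noise, and we will apply it to two different splittings.

\begin{lemma}[Hashing]\label{lem:hash}
Given $m\ge1$ and $d\ge800L$, procedure $\mathsf{Hash}(m,d)$ draws a random
map $h:\R\to\Z_B$, where $B<1200m$, and defines signals $y_j:J\to\C$ for
$j\in\Z_B$. For any $t\in J$, all the values $y_j(t)$ can be computed from
$O(mL)$ samples of $x$ in $O(m(L+\log m))$ time. The map $h$ can be evaluated
in constant time and takes at most two values on any interval of length
$d/100$.

Suppose that $x=\sum_i a_ie_{\theta_i}+g_0$, with at most $m$ frequencies
$\theta_i$ that are $d$-separated. Then there are nonrandom numbers
$w_i\ge0$ with
\[
\sum_i w_i^2\lesssim\norm{g_0}^2+\delta\norm{a}_2^2
\]
such that, for each $i$, with probability at least $0.96$,
\[
h\text{ is constant on }[\theta_i-d/200,\ \theta_i+d/200]
\quad\text{and}\quad
\norm{y_{h(\theta_i)}-a_ie_{\theta_i}}_J\le w_i .
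\]
\end{lemma}

Inside one bin we only have to find one frequency.

\begin{lemma}[One frequency]\label{lem:locate}
Procedure $\mathsf{Locate}$ evaluates a function $y:J\to\C$ at $O(\log F)$
random times, chosen independently of $y$, and runs in $O(\log^2F)$ time. If
$\norm{y-ve_f}_J\le w$ with $\abs f\le F$ and $\abs v>800w$, then with
probability at least $0.98$ its output $f'$ satisfies
$\abs{f'-f}\le800w/\abs v$.
\end{lemma}

Let $w_1,\dots,w_k$ be the budgets that Lemma~\ref{lem:hash} gives for
$\mathsf{Hash}(k,\eta)$ and the splitting $x=x^*+g$. Thus
$\sum_iw_i^2\lesssim\N^2$. Tone $i$ is \emph{heavy} if $\abs{v_i}>800w_i$,
and \emph{light} otherwise. The algorithm does not need to know the budgets.

\begin{lemma}[All frequencies]\label{lem:list}
Procedure $\mathsf{FindFrequencies}$ takes $O(kRL\log F)$ samples and
$O(kR(L+\log F)\log F)$ time, and returns an $r$-separated set $\Theta$ of
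size at most $4800k$. With probability at least $1-ke^{-R/400}$, every heavy
tone $i$ has some $\theta_i\in\Theta$ with
$\abs{\theta_i-f_i}\le800w_i/\abs{v_i}<1$.
\end{lemma}

Once the frequencies are fixed, their coefficients are easy to estimate.

\begin{lemma}[Coefficients]\label{lem:estimate}
Given an $r$-separated set $\Theta$ of size at most $4800k$, procedure
$\mathsf{Estimate}$ takes $O(kRL)$ samples and $O(kR(L+\log k))$ time, and
returns $\wt a\in\C^\Theta$. For any fixed $a\in\C^\Theta$, with probability
at least $1-4800ke^{-R/400}$,
\[
\norm{\wt a-a}_2^2\lesssim
\Big\|x-\sum_{\theta\in\Theta}a_\theta e_\theta\Big\|^2+\delta\norm a_2^2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:tone} and~\ref{thm:signal}]
Run $\mathsf{FindFrequencies}$ to get $\Theta$, and then $\mathsf{Estimate}$,
with fresh randomness, to get $\wt a$. Keep the $k$ coordinates of $\wt a$ of
largest modulus, and let $a'$ be $\wt a$ with the other coordinates set to
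zero. Output the tones $(a'_\theta,\theta)$ for the kept $\theta$, padded
with tones of magnitude zero if $\abs\Theta<k$. The two lemmas give the
claimed sample and time bounds. Choose $R=O(\log k)$ so that
$4801ke^{-R/400}\le(2k)^{-c}$.

Condition on a successful outcome of Lemma~\ref{lem:list}. The $\theta_i$ are
distinct because $\eta>2$, and
\begin{equation}\label{eq:budget}
\sum_{i\text{ heavy}}\abs{v_i}^2\abs{\theta_i-f_i}^2
+\sum_{i\text{ light}}\abs{v_i}^2
\le800^2\sum_iw_i^2\lesssim\N^2 .
\end{equation}
Define $a\in\C^\Theta$ by $a_{\theta_i}=v_i$ for heavy $i$, and $a_\theta=0$
elsewhere. The residual is
\[
g_0:=x-\sum_{\theta\in\Theta}a_\theta e_\theta
=g+\sum_{i\text{ light}}v_ie_{f_i}
+\sum_{i\text{ heavy}}v_i(e_{f_i}-e_{\theta_i}),
\]
so $\norm{g_0}\lesssim\N$ by Lemma~\ref{lem:sieve} and~\eqref{eq:budget}.
Also $\delta\norm a_2^2\le\N^2$. Hence Lemma~\ref{lem:estimate}, which we
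assume succeeds, gives $\norm{\wt a-a}_2\lesssim\N$. The vector $a$ is
$k$-sparse and $a'$ is a closest $k$-sparse vector to $\wt a$, so
\begin{equation}\label{eq:vector}
\norm{a'-a}_2\le2\norm{\wt a-a}_2\lesssim\N .
\end{equation}

\emph{The signal.} By Lemma~\ref{lem:sieve},
$\norm{x'-x}\le2\norm{a'-a}_2+\norm{g_0}\lesssim\N$. This
is~\eqref{eq:signal}.

\emph{The total error.} Match each heavy tone $i$ whose $\theta_i$ was kept
with the output $(a'_{\theta_i},\theta_i)$. The error of this pair is
\[
\norm{a'_{\theta_i}e_{\theta_i}-v_ie_{f_i}}
\le\abs{a'_{\theta_i}-a_{\theta_i}}+2\pi\abs{v_i}\abs{\theta_i-f_i}.
\]
Pair the leftover true and output tones arbitrarily. The error of such a pair
is at most the sum of its two magnitudes. A leftover output is either padding
or has $a_\theta=0$, in which case its magnitude is
$\abs{a'_\theta-a_\theta}$. A leftover true tone is either light or has
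$a'_{\theta_i}=0$, in which case its magnitude is
$\abs{a'_{\theta_i}-a_{\theta_i}}$. No coordinate of $a'-a$ is used twice, so
squaring and summing gives~\eqref{eq:total} by~\eqref{eq:budget}
and~\eqref{eq:vector}.

\emph{Large tones.} Let $\abs{v_i}>C\N$ with $C$ large. Tone $i$ is heavy
because $w_i\lesssim\N$, and $\theta_i$ was kept because otherwise
$\abs{v_i}\le\norm{a'-a}_2\lesssim\N$. Now~\eqref{eq:budget}
and~\eqref{eq:vector} give the two bounds in~\eqref{eq:each}.
\end{proof}

\begin{thebibliography}{GSSWZ22}
\small
\bibitem[CCF02]{CCF02} M.~Charikar, K.~Chen and M.~Farach-Colton. Finding
frequent items in data streams. In \emph{ICALP}, 2002.
\bibitem[CCSW26]{CCSW26} D.~Cai, X.~Chen, X.~Shao and Y.~Wang. Learning
Fourier-sparse signals and multiband signals. arXiv:2609.02977, 2026.
\bibitem[CKPS16]{CKPS16} X.~Chen, D.~M. Kane, E.~Price and Z.~Song.
Fourier-sparse interpolation without a frequency gap. In \emph{FOCS}, 2016.
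arXiv:1609.01361.
\bibitem[GMS05]{GMS05} A.~C. Gilbert, S.~Muthukrishnan and M.~Strauss.
Improved time bounds for near-optimal sparse Fourier representations. In
\emph{SPIE Wavelets XI}, 2005.
\bibitem[GSSWZ22]{GSSWZ22} Y.~Gao, Z.~Song, B.~Sun, O.~Weinstein and
R.~Zhang. Improved reconstruction for Fourier-sparse signals.
arXiv:2205.00658, 2022.
\bibitem[HIKP12]{HIKP12} H.~Hassanieh, P.~Indyk, D.~Katabi and E.~Price.
Nearly optimal sparse Fourier transform. In \emph{STOC}, 2012.
\bibitem[Ing36]{Ing36} A.~E. Ingham. Some trigonometrical inequalities with
applications to the theory of series. \emph{Math. Z.}, 41, 1936.
\bibitem[JLS23]{JLS23} Y.~Jin, D.~Liu and Z.~Song. Super-resolution and
robust sparse continuous Fourier transform in any constant dimension: nearly
linear time and sample complexity. In \emph{SODA}, 2023. arXiv:2005.06156.
\bibitem[KKLZ26]{KKLZ26} A.~Kalavasis, P.~K. Kothari, S.~Li and
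M.~Zampetakis. Learning mixture models via efficient high-dimensional sparse
Fourier transforms. arXiv:2601.05157, 2026.
\bibitem[Moi15]{Moi15} A.~Moitra. Super-resolution, extremal functions and
the condition number of Vandermonde matrices. In \emph{STOC}, 2015.
\bibitem[Mon78]{Mon78} H.~L. Montgomery. The analytic principle of the large
sieve. \emph{Bull. Amer. Math. Soc.}, 84, 1978.
\bibitem[Pri11]{Pri11} E.~Price. Efficient sketches for the set query
problem. In \emph{SODA}, 2011.
\bibitem[PS15]{PS15} E.~Price and Z.~Song. A robust sparse Fourier transform
in the continuous setting. In \emph{FOCS}, 2015. arXiv:1609.00896.
\bibitem[RB74]{RB74} D.~C. Rife and R.~R. Boorstyn. Single-tone parameter
estimation from discrete-time observations. \emph{IEEE Trans. Inform.
Theory}, 20, 1974.
\end{thebibliography}

\appendix

\section{Definitions: Filter and Hashing}

Given $m$ and $d$, let $B$ be the least power of two with $B\ge600m$. Put
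$\alpha=1/100$ and $M=BL/\alpha$. The ideal filter $\chi$ is the $B$-periodic
extension of the indicator of $[-1/2,1/2)$. We approximate it by
\[
H(\xi)=\sum_{\abs n\le M}G_ne^{2\pi\i n\xi/B},
\qquad
G_n=\frac1B\sinc(n/B)\,e^{-\pi^2L(n/M)^2}.
\]
Let $\Omega$ be the set of reals at distance more than $\alpha$ from the
jumps of $\chi$, and let $\psi=(H-\chi)\mathbf 1_\Omega$ be the error away
from the jumps.

\begin{claim}\label{cla:filter}
$B\sum_nG_n^2\le1$ and $\int_0^B\abs\psi^2\le10\delta$.
\end{claim}

\begin{proof}
The Fourier coefficients of $\chi$ are $c_n=\frac1B\sinc(n/B)$, and
$B\sum_nc_n^2=1$ by Parseval's identity. This gives the first bound.

Let $Z$ be a centered Gaussian of variance $\alpha^2/(2L)$, and put
$W(\xi)=\E\chi(\xi+Z)$. The Fourier coefficients of $W$ are
$c_n\E e^{2\pi\i nZ/B}=G_n$, for all $n\in\Z$. Therefore
\[
\int_0^B\abs{H-W}^2=B\sum_{\abs n>M}G_n^2\le e^{-2\pi^2L}\le\delta .
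\]
On $\Omega$, the difference $\chi(\xi+Z)-\chi(\xi)$ vanishes if
$\abs Z\le\alpha$. For any $Z$, its square has integral at most $2$ over a
period. By Jensen's inequality,
\[
\int_{\Omega\cap[0,B]}\abs{W-\chi}^2\le2\Pr[\abs Z>\alpha]\le4e^{-L}\le4\delta .
\]
Hence $\int_0^B\abs\psi^2\le2(\delta+4\delta)$.
\end{proof}

\begin{definition}
$\mathsf{Hash}(m,d)$ draws $\sigma\in[\frac1{Bd},\frac2{Bd}]$ and $b\in[0,1]$
uniformly and independently. The \emph{position} of a frequency $f$ is
$\lambda(f)=B\sigma f+b$, and its \emph{bin} is
$h(f)=\lfloor\lambda(f)+1/2\rfloor\bmod B$. For $j\in\Z_B$ and $t\in J$,
\begin{equation}\label{eq:bins}
y_j(t)=\sum_{\abs n\le M}G_n\,e^{2\pi\i n(b-j)/B}\,x(t+n\sigma).
\end{equation}
\end{definition}

\section{Proofs of the large sieve and hashing lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:sieve}]
The function $K(t)=\sinc^2(t-1/2)$ is at least $4/\pi^2>1/4$ on $[0,1]$, and
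$\int_\R Ke_f=e^{\pi\i f}\max(0,1-\abs f)$. So the cross terms vanish in
\[
\Big\|\sum_ia_ie_{\theta_i}\Big\|^2
\le4\int_\R K\,\Big|\sum_ia_ie_{\theta_i}\Big|^2=4\norm a_2^2 .
\]
For the second bound, write
\[
\sum_ia_i\big(e_{\theta_i'}(t)-e_{\theta_i}(t)\big)
=2\pi\i t\int_0^1\sum_ia_i(\theta_i'-\theta_i)\,
e_{\theta_i+s(\theta_i'-\theta_i)}(t)\d s .
\]
For each $s$ the frequencies on the right are $1$-separated. Apply the
triangle inequality in $s$ and then the first bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hash}]
Since $M\sigma\le200L/d\le1/4$, all samples in~\eqref{eq:bins} lie in
$[0,1]$. Grouping the terms by $n\bmod B$ and taking one FFT computes all
$y_j(t)$ in $O(M+B\log B)$ time. The slope of $\lambda$ is at most $2/d$, so
$h$ takes at most two values on an interval of length $d/100$.

\emph{Isolation.} Call $i$ \emph{isolated} if
\begin{enumerate}
\item[(a)] $\lambda(\theta_i)$ is at distance more than $\alpha$ from
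$\frac12+\Z$, and
\item[(b)] $\lambda(\theta_l)-\lambda(\theta_i)$ is at distance at least $1$
from $B\Z$ for every $l\ne i$.
\end{enumerate}
Condition (a) fails with probability $2\alpha=0.02$. When it holds, $h$ is
constant within $d/200$ of $\theta_i$. For (b), the quantity
$\abs{\lambda(\theta_l)-\lambda(\theta_i)}$ is uniform on $[u,2u]$ for some
$u\ge1$. A multiple of $B$ at distance less than $1$ from it lies in
$(0,3u)$. There are at most $3u/B$ such multiples, and each accounts for
probability at most $2/u$. So (b) fails with probability at most
$6m/B\le0.01$.

\emph{The error in a bin.} The map $x\mapsto y_j$ is linear and sends $e_f$
to $H(\lambda(f)-j)e_f$. Let $\gamma_j$ be the image of $g_0$, and define for
every bin
\[
\varepsilon_j=\gamma_j+\sum_l\psi(\lambda(\theta_l)-j)\,a_le_{\theta_l}.
\]
Suppose $i$ is isolated and $j=h(\theta_i)$. Then $\lambda(\theta_l)-j$ is at
distance less than $1/2-\alpha$ from $B\Z$ for $l=i$, and more than
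$1/2+\alpha$ for $l\ne i$. All these points lie in $\Omega$, where
$H=\chi+\psi$. Hence $y_j-a_ie_{\theta_i}=\varepsilon_j$, and no other
$\theta_l$ lies in bin $j$.

\emph{The total error.} Fix $\sigma$. For any $B$-periodic $\Phi\ge0$ we have
$\E_b\sum_{j\in\Z_B}\Phi(b-j)=\int_0^B\Phi$. With Parseval's identity and
Claim~\ref{cla:filter}, this gives
\[
\E_b\sum_j\norm{\gamma_j}_J^2
=B\sum_{\abs n\le M}G_n^2\int_J\abs{g_0(t+n\sigma)}^2\d t\le\norm{g_0}^2 .
\]
With Lemma~\ref{lem:sieve} and Claim~\ref{cla:filter}, it gives
\[
\E_b\sum_j\norm{\varepsilon_j-\gamma_j}_J^2
\le4\sum_l\abs{a_l}^2\,\E_b\sum_j\abs{\psi(\lambda(\theta_l)-j)}^2
\le40\delta\norm a_2^2 .
\]
Let $X_i=\norm{y_{h(\theta_i)}-a_ie_{\theta_i}}_J^2$ if $i$ is isolated, and
$X_i=0$ otherwise. Set $w_i^2=100\E X_i$. Isolated tones have distinct bins,
so
\[
\sum_iw_i^2\le100\E\sum_j\norm{\varepsilon_j}_J^2
\lesssim\norm{g_0}^2+\delta\norm a_2^2 .
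\]
Finally, $\Pr[X_i>w_i^2]\le0.01$ by Markov's inequality. So with probability
at least $0.96$, $i$ is isolated and $X_i\le w_i^2$.
\end{proof}

\section{Proof for one-sparse recovery}

We use Hoeffding's inequality here and in the next section: the mean of $n$
independent variables, each taking values in an interval of length $\ell$,
deviates from its expectation by more than $\epsilon$ in a given direction
with probability at most $e^{-2n\epsilon^2/\ell^2}$.

Let $\sgn u=u/\abs u$, with $\sgn0=1$. A \emph{probe at lag} $s\in[0,1/4]$
draws a fresh uniform $t\in[1/4,1/2]$ and returns
$z=\sgn y(t+s)/\sgn y(t)$. Put
\[
q=\lceil\log_2F\rceil,\qquad D=\lceil\log_qF\rceil\le q,\qquad
\Delta_\ell=q^{D-\ell},\qquad P=\lceil200\ln(1000q^2)\rceil .
\]

\paragraph{Procedure $\mathsf{Locate}$.}
Start with $\phi_0=0$. In round $\ell=1,\dots,D$, take probes $z_1,\dots,z_P$
at independent uniform lags $s_1,\dots,s_P\in[0,1/(4\Delta_\ell)]$. Let
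$\phi_\ell$ maximize
\[
S(\phi)=\frac1P\sum_{p=1}^P\operatorname{Re}\big(z_pe^{-2\pi\i\phi s_p}\big)
\quad\text{over the grid}\quad
\phi\in\phi_{\ell-1}+\frac{\Delta_\ell}2\{-2q,\dots,2q\}.
\]
Finally, take one probe $z$ at lag $1/4$ and return
$f'=\phi_D+\frac2\pi\arg(ze^{-\pi\i\phi_D/2})$, where $\arg$ takes values in
$(-\pi,\pi]$.

\begin{proof}[Proof of Lemma~\ref{lem:locate}]
There are $DP+1=O(\log F)$ probes, and the time is $O(qDP)=O(\log^2F)$.

\emph{One probe.} For $u_0\ne0$, the triangle inequality gives
$\abs{\sgn u-\sgn u_0}\le2\abs{u-u_0}/\abs{u_0}$. The times $t$ and $t+s$ lie
in $J$ and have density at most $4$, so at each of them $\abs{y-ve_f}$ has
expectation at most $2w$ by Cauchy--Schwarz. Hence for every lag $s$,
\begin{equation}\label{eq:probe}
\E\abs{z-e^{2\pi\i fs}}\le8w/\abs v<0.01 .
\end{equation}

\emph{One round.} We show by induction that $\abs{\phi_\ell-f}\le\Delta_\ell$.
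This holds for $\ell=0$ because $\Delta_0\ge F$. Condition on the earlier
rounds and assume it for $\ell-1$. By~\eqref{eq:probe}, $\E S(\phi)$ is
within $0.01$ of
\[
\E_s\cos\big(2\pi(f-\phi)s\big)=\sinc\Big(\frac{f-\phi}{2\Delta_\ell}\Big).
\]
By Hoeffding's inequality, $S(\phi)$ is within $0.1$ of its expectation at
all grid points, except with probability $2(4q+1)e^{-P/200}\le0.01/q$. Some
grid point is within $\Delta_\ell/4$ of $f$, and it scores at least
$\sinc(1/8)-0.11>0.86$. Any grid point farther than $\Delta_\ell$ from $f$
scores at most $2/\pi+0.11<0.75$. This completes the induction. Summing over
the $D\le q$ rounds, we have $\abs{\phi_D-f}\le1$ with probability at least
$0.99$.

\emph{The last probe.} Write $z=e^{\i(\pi f/2+\omega)}$ with
$\abs\omega\le\pi$. By~\eqref{eq:probe} and Markov's inequality, with
probability at least $0.99$,
\[
\tfrac2\pi\abs\omega\le\abs{z-e^{\pi\i f/2}}\le800w/\abs v<1 .
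\]
Then $\frac\pi2(f-\phi_D)+\omega$ lies in $(-\pi,\pi)$, so it equals the
argument that the procedure computes. Thus $f'-f=\frac2\pi\omega$, which has
modulus at most $800w/\abs v$.
\end{proof}

\section{Proofs for combining the stages}

By Hoeffding's inequality, if each of $R$ independent trials succeeds with
probability at least $0.94$, then
\begin{equation}\label{eq:majority}
\Pr[\text{fewer than }0.9R\text{ trials succeed}]\le e^{-R/400}.
\end{equation}

\paragraph{Procedure $\mathsf{FindFrequencies}$.}
Run $R$ independent stages. Each stage draws $\mathsf{Hash}(k,\eta)$ and runs
$\mathsf{Locate}$ on every $y_j$, using the same random times for all bins.
Bin $j$ \emph{reports} its output $f'$ if $h(f')=j$.

Sort the reports of all stages, with multiplicity, as $p_1\le p_2\le\cdots$,
and put $Q=R/4$. Call $p_n$ \emph{central} if $p_{n-Q}$ and $p_{n+Q}$ exist
and $p_{n+Q}-p_{n-Q}\le r$. Scan the central reports in increasing order,
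adding each one to $\Theta$ unless it is within $r$ of a point already in
$\Theta$.

\begin{proof}[Proof of Lemma~\ref{lem:list}]
A stage evaluates the bins at $O(\log F)$ times. So it takes $O(kL\log F)$
samples and $O(k(L+\log k)\log F+k\log^2F)$ time. Sorting takes
$O(kR\log(kR))$ time. Since $k\le F$, the stated bounds follow.

The points of $\Theta$ are more than $r$ apart, so the index blocks
$\{n,\dots,n+Q\}$ of the chosen reports $p_n$ are disjoint. There are at most
$BR$ reports, and hence $\abs\Theta\le BR/Q\le4800k$.

Fix a heavy tone $i$, and let $U=[f_i-5r,f_i+5r]$, noting that
$5r=\eta/200$. Call a number \emph{accurate} if it is within
$800w_i/\abs{v_i}<1$ of $f_i$. Call a report \emph{stray} if it lies in $U$
and is not accurate.

By Lemmas~\ref{lem:hash} and~\ref{lem:locate}, with probability at least
$0.94$ a stage has $h$ constant on $U$ and an accurate output in bin
$h(f_i)$. Such a stage reports that output, and no other bin can report a
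point of $U$. Every other stage has at most two reports in $U$, because $h$
takes at most two values there. By~\eqref{eq:majority}, except with
probability $e^{-R/400}$, there are at least $0.9R\ge2Q+1$ accurate reports
and at most $0.2R<Q$ stray ones.

In that case the accurate reports are consecutive in sorted order and span
less than $2\le r$, so one of them is central. Some $p_n\in\Theta$ is within
$r$ of it. Then $p_{n-Q},\dots,p_{n+Q}$ are all within $1+2r$ of $f_i$, so
they lie in $U$. Fewer than $Q$ of them are stray, so there is an accurate
report on each side of $p_n$. Therefore $p_n$ is accurate, and we take
$\theta_i=p_n$. A union bound over the heavy tones finishes the proof.
\end{proof}

\paragraph{Procedure $\mathsf{Estimate}$.}
Repeat the following $R$ times independently. Draw $\mathsf{Hash}(4800k,r)$
and a uniform $t\in J$, and record $y_{h(\theta)}(t)e^{-2\pi\i\theta t}$ for
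each $\theta\in\Theta$. Let $\wt a_\theta$ be the median of the values
recorded for $\theta$, taken separately in the real and imaginary parts.

\begin{proof}[Proof of Lemma~\ref{lem:estimate}]
Since $r\ge1000L$, Lemma~\ref{lem:hash} applies, and it gives the sample and
time bounds. Apply it to the splitting
$x=\sum_\theta a_\theta e_\theta+g_0$ to get budgets $w_\theta$.

If $\norm{y_{h(\theta)}-a_\theta e_\theta}_J\le w_\theta$, then the recorded
value differs from $a_\theta$ by at most $2w_\theta^2$ in mean square over
$t$. By Markov's inequality it is then within $10w_\theta$ of $a_\theta$,
except with probability $0.02$. So each recorded value is this close with
probability at least $0.94$. By~\eqref{eq:majority} and a union bound, with
the stated probability this holds for at least $0.9R$ of the values of every
$\theta$. Both parts of each median then have error at most $10w_\theta$, and
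\[
\norm{\wt a-a}_2^2\le200\sum_\theta w_\theta^2
\lesssim\norm{g_0}^2+\delta\norm a_2^2 . \qedhere
\]
\end{proof}

\end{document}
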